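\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\calclayout

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\st}{\star}
\newcommand{\bu}{{\scriptscriptstyle\bullet}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pd}{pd}

\newcommand{\boR}{{\mathbb R}}
\newcommand{\boL}{{\mathbb L}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}

\newcommand{\bb}{{\mathsf b}}
\newcommand{\abs}{{\mathsf{abs}}}
\newcommand{\Hot}{{\mathsf{Hot}}}
\newcommand{\Ac}{{\mathsf{Ac}}}
\newcommand{\sA}{{\mathsf A}}
\newcommand{\sB}{{\mathsf B}}
\newcommand{\sC}{{\mathsf C}}
\newcommand{\sD}{{\mathsf D}}
\newcommand{\sE}{{\mathsf E}}
\newcommand{\sF}{{\mathsf F}}
\newcommand{\sH}{{\mathsf H}}
\newcommand{\sT}{{\mathsf T}}

\newcommand{\modl}{{\operatorname{\mathsf{--mod}}}}
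\newcommand{\tors}{{\operatorname{\mathsf{-tors}}}}
\newcommand{\ctra}{{\operatorname{\mathsf{-ctra}}}}

\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Triangulated Matlis equivalence via Mayer--Vietoris]
{A Mayer--Vietoris proof of \\ the triangulated Matlis equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Let $S$ be a multiplicative subset in a commutative ring $R$ such that
$S^{-1}R$ has projective dimension at most~$1$ and the $S$-torsion of
$R$ is annihilated by an element $r\in S$.
 Positselski proved that the conventional and absolute derived
categories of $S$-torsion modules are equivalent to those of
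$S$-contramodules.
 We give a short self-contained proof of this theorem.
 We use the explicit dedualizing complex $R/rR\to S^{-1}R/rR$.
 On suitable classes of modules, the cones of the two adjunction
morphisms for this complex are the Mayer--Vietoris sequences of
pairs of submodules.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\medskip

 By a theorem of Harrison~\cite{Harr}, the functors
$\Hom_\Z(\Q/\Z,{-})$ and $\Q/\Z\ot_\Z{-}$ identify divisible torsion
abelian groups with torsion-free reduced cotorsion ones.
 A derived equivalence follows almost at once.
 Every torsion group has a two-term coresolution by divisible torsion
groups, every reduced cotorsion group has a two-term resolution by
torsion-free ones, and Harrison's functors can be applied termwise to
the resolved complexes.
 We show that an argument of about the same size proves
the triangulated Matlis equivalence in general.

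 Let $S$ be a multiplicative subset in a commutative ring $R$, and put
$Q=S^{-1}R$.
 Assume that $\pd_RQ\le1$ and that some $r\in S$ annihilates all
the $S$-torsion in~$R$.
 A \emph{dedualizing complex} is a finite complex of $S$-torsion modules
$B^\bu$ isomorphic in $\sD(R\modl)$ to the complex $R\rarrow Q$, placed
in degrees $0$ and~$1$.
 The main theorem of Positselski's paper~\cite[Theorem~7.6]{PMat}
asserts that the functors $\boR\Hom_R(B^\bu,{-})$ and
$B^\bu\ot_R^\boL{-}$ are mutually inverse equivalences
\begin{equation} \label{main-equivalence}
 \sD^\st(R\modl_{S\tors})\simeq\sD^\st(R\modl_{S\ctra})
\end{equation}
between the derived categories of $S$-torsion modules and of
$S$-contramodules, for each of the seven symbols $\st=\bb$, $+$, $-$,
$\varnothing$, $\abs+$, $\abs-$, $\abs$.
 We prove this statement, for all the symbols and all dedualizing
complexes, as Theorem~\ref{main-theorem}.

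 The proof in~\cite{PMat} has several stages.
 One constructs the reflector $\Delta_S$ onto contramodules and
describes the projective contramodules.
 Then one derives $\Delta_S$ and the torsion functor, in order to embed
both sides of~\eqref{main-equivalence} into $\sD^\st(R\modl)$.
 The embeddings yield the existence of $B^\bu$ and a vanishing theorem
for Ext and Tor.
 Finally, the derived functors are built with the formalism
of~\cite[Appendix~B]{Pmgm}, and the adjunction morphisms are tested
against the complexes $R\overset s\rarrow R$ for $s\in S$.

 Later treatments cover parts of the theorem.
 Chen and Xi~\cite[Corollary~4.4]{CX} and Bazzoni and
Positselski~\cite{BP} extend~\eqref{main-equivalence} to ring
epimorphisms.
 They consider the four conventional symbols, and also proceed through
the embeddings into $\sD^\st(R\modl)$.
 When $S$ consists of nonzero-divisors, Positselski and
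\v S\v tov\'\i\v cek~\cite[Section~5]{PS1} obtain the equivalence from
their tilting-cotilting correspondence, with $Q/R$ as the tilting
object.
 In the presence of zero-divisors, $B^\bu$ is in general not
a shifted module.

 Our starting point is that a dedualizing complex can be written down:
$$
 B^\bu=(R/rR\rarrow Q/rR).
$$
 It comes from the embedding of $R$ into the ring $W=R/rR\times Q$.
 Let $\sE$ consist of the torsion modules that are quotients of
$W$-modules, and let $\sF$ consist of the contramodules that are
submodules of $W$-modules.
 These classes provide two-term (co)resolutions, and the underived
functors $\Hom_R(B^\bu,{-})$ and $B^\bu\ot_R{-}$ interchange complexes
in $\sE$ with complexes in~$\sF$.
 So no second resolution is needed to compose the derived functors,
and the adjunction morphisms can be computed by hand.
 For $M\in\sE$ and $C\in\sF$, their cones are the sequences
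\begin{gather}
 0\rarrow{}_rM\cap h(M)\rarrow{}_rM\oplus h(M)\rarrow M\rarrow0,
 \label{mv-torsion} \\
 0\rarrow C\rarrow C/rC\oplus C/\Gamma(C)\rarrow
 C/(rC+\Gamma(C))\rarrow0. \label{mv-contra}
\end{gather}
 Here ${}_rM$ is the kernel of~$r$ on $M$, \ $h(M)$ is the maximal
$S$-h-divisible submodule, and $\Gamma(C)$ is the $S$-torsion submodule.
 These sequences are exact by the very definition of $\sE$ and~$\sF$.
 Being functorial, they serve for the absolute derived categories as
well as for the conventional ones.
 None of the stages of the proof in~\cite{PMat} listed above is needed.

 Let us say what is borrowed.
 For $r=1$, the computation in Section~\ref{mv-secn} is the classical
proof of the first Matlis equivalence~\cite[Theorem~3.4]{Mat};
see~\cite[Section~1]{BP} for a general version.
 Working with a pair of classes interchanged by Hom and tensor product
is the familiar method of Auslander and Bass classes, as
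in~\cite{Pps,Ppt}.
 Lemma~\ref{resolution-lemma} is a variant
of~\cite[Proposition~A.5.6]{Pcosh} for a class that need not be closed
under extensions.
 Its proof uses the observation that absolutely acyclic complexes are
built from contractible ones by extensions and direct
summands~\cite[Section~8]{PS2}.
 The explicit complex, the classes $\sE$ and $\sF$, and the resulting
proof appear to be new.

\Section{Preliminaries}

 Throughout, $R$ is a commutative ring, $S\subset R$ is a multiplicative
subset, and $Q=S^{-1}R$ satisfies $\pd_RQ\le1$.
 Unadorned Hom, Ext, and~$\ot$ are taken over~$R$.
 For an $R$-module $X$, we write $\Gamma(X)$ for the kernel of
$X\rarrow Q\ot X$, and $h(X)$ for the image of the map
$\Hom(Q,X)\rarrow X$ of evaluation at~$1$.

 The module $X$ is \emph{torsion} if $\Gamma(X)=X$.
 It is a \emph{contramodule} if $\Hom(Q,X)=0=\Ext^1(Q,X)$.
 We abbreviate the notation for the two full subcategories to
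$\sT=R\modl_{S\tors}$ and $\sC=R\modl_{S\ctra}$.
 Clearly, $\sT$ is a Serre subcategory of $R\modl$.
 The following facts are well known (cf.~\cite[Proposition~1.1]{GL}).

\begin{lem} \label{contramodule-lemma}
\textup{(a)} A module annihilated by an element of $S$ is
a contramodule.
 For a $Q$-module $D$, one has $\Hom(Q,D)=D$ and\/ $\Ext^1(Q,D)=0$. \par
\textup{(b)} The class\/ $\sC$ is closed under products, extensions,
kernels, images, and cokernels.
 So\/ $\sC$ is abelian and its inclusion into $R\modl$ is exact. \par
\textup{(c)} If $N$ is torsion, then\/ $\Hom(N,X)\in\sC$ for every
module~$X$.
\end{lem}

\begin{proof}
 Part~(a): if $sX=0$ with $s\in S$, then $s$~acts on $\Ext^*(Q,X)$
both invertibly and by zero.
 Homomorphisms and extensions of $Q$-modules over $R$ are automatically
$Q$-linear, which gives the second claim.

 Part~(b): products and extensions are clear.
 The image $I$ of a morphism $C\rarrow C'$ of contramodules has
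$\Hom(Q,I)=0$ as a submodule of $C'$.
 It has $\Ext^1(Q,I)=0$ as a quotient of $C$, since $\Ext^1(Q,{-})$ is
right exact.
 Thus $\Ext^*(Q,{-})$ vanishes on $C$, $I$, and $C'$, hence also on
the kernel and the cokernel.

 Part~(c): present $N$ as the cokernel of a map between direct sums of
modules $R/sR$ with $s\in S$.
 Then $\Hom(N,X)$ is the kernel of a map between products of
the contramodules $\Hom(R/sR,X)$.
\end{proof}

 Next we recall the derived categories in question
(see~\cite[Appendix~A]{Pmgm}).
 For an abelian category $\sA$, let $\Hot^\st(\sA)$ be the homotopy
category of complexes that are bounded ($\st=\bb$), bounded below
($\st=+$ or $\abs+$), bounded above ($\st=-$ or $\abs-$), or arbitrary
($\st=\varnothing$ or $\abs$).
 Once $\st$~is fixed, all complexes are bounded accordingly.
 For the \emph{conventional} symbols $\bb$, $+$, $-$, $\varnothing$,
let $\Ac^\st(\sA)$ consist of the acyclic complexes.
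 For the three \emph{absolute} symbols, let $\Ac^\st(\sA)$ be the thick
subcategory generated by the totalizations of short exact sequences of
complexes.
 Then $\sD^\st(\sA)=\Hot^\st(\sA)/\Ac^\st(\sA)$.

 We call the objects of $\Ac^\st(\sA)$ \emph{$\st$-acyclic}, and
the morphisms with $\st$-acyclic cones \emph{$\st$-equivalences}.
 For every~$\st$, the totalization of a finite exact sequence of
complexes is $\st$-acyclic, as one sees by cutting the sequence into
short exact ones.
 The usual signs in total complexes are suppressed.

 Derived functors are understood in the sense of
Deligne~\cite[Section~1.2]{Del}, \cite[Section~13]{Kel}.
 We use the following standard fact and its
dual~\cite[Sections~10.2--10.3]{KS}.
\begin{itemize}
\item[$(*)$] Let $\sH\subset\Hot^\st(\sA)$ be a full triangulated
subcategory such that every complex $X^\bu$ admits a $\st$-equivalence
$X^\bu\rarrow X'{}^\bu$ with $X'{}^\bu\in\sH$.
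 Then $\sH/(\sH\cap\Ac^\st(\sA))\simeq\sD^\st(\sA)$.
 If a triangulated functor $F\colon\Hot^\st(\sA)\rarrow\Hot^\st(\sB)$
takes $\sH\cap\Ac^\st(\sA)$ into $\Ac^\st(\sB)$, then its right derived
functor exists, and $\boR F(X^\bu)=F(X'{}^\bu)$.
\end{itemize}

\Section{An Explicit Dedualizing Complex}

 From now on we fix an element $r\in S$ with $r\Gamma(R)=0$, and put
${}_rX=\Hom(R/rR,X)\subset X$.
 If $rx\in\Gamma(R)$, then $x\in\Gamma(R)$, and so $rx=0$.
 Thus $rR$ embeds into~$Q$.
 Set
$$
 K=Q/rR \qquad\text{and}\qquad W=R/rR\times Q.
$$
 The module $K$ is torsion, and $rK=K$.
 Consider the two-term complexes
$$
 L^\bu=(R\rarrow Q) \qquad\text{and}\qquad B^\bu=(R/rR\rarrow K)
$$
in degrees $0$ and~$1$.
 The projection $L^\bu\rarrow B^\bu$ has the acyclic kernel
$rR\overset=\rarrow rR$.
 So $B^\bu$ is a dedualizing complex, and the cone of the projection is
a short exact sequence
\begin{equation} \label{basic-sequence}
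 0\rarrow R\rarrow W\rarrow K\rarrow0.
\end{equation}

 Let $\sE\subset\sT$ be the class of torsion modules $M$ that are
quotient $R$-modules of $W$-modules.
 Equivalently, the map $\Hom(W,M)\rarrow M$ is surjective, that is,
$$
 M={}_rM+h(M).
$$
 Let $\sF\subset\sC$ be the class of contramodules $C$ that are
$R$-submodules of $W$-modules.
 Equivalently, the map $C\rarrow W\ot C$ is injective, that is,
$$
 rC\cap\Gamma(C)=0.
$$
 Both classes are closed under finite direct sums.
 The class $\sE$ is closed under quotients in $\sT$, and $\sF$ is closed
under subobjects in~$\sC$.

\begin{lem} \label{enough-lemma}
\textup{(a)} Every torsion module embeds into a module from\/~$\sE$.
\par
\textup{(b)} Every contramodule is a quotient of a module from\/~$\sF$.
\end{lem}

\begin{proof}
 Part~(a): write the module as $M=P/N$ with $P$ free.
 By~\eqref{basic-sequence}, $M$ embeds into $(W\ot P)/N$ with the torsion
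cokernel $K\ot P$.
 So $(W\ot P)/N\in\sE$.

 Part~(b): embed the contramodule $C$ into an injective $R$-module~$J$.
 By~\eqref{basic-sequence}, the map $\Hom(W,J)\rarrow J$ is surjective
with the kernel $\Hom(K,J)$, which is a contramodule.
 The preimage of $C$ in $\Hom(W,J)$ is an extension of two
contramodules, so it belongs to~$\sF$.
\end{proof}

\begin{lem} \label{interchange-lemma}
\textup{(a)} The functor\/ $\Hom(B^\bu,{-})$ takes complexes in\/ $\sT$
to complexes in\/~$\sF$. \par
\textup{(b)} The functor $B^\bu\ot{-}$ takes complexes in\/ $\sC$ to
complexes in\/~$\sE$.
\end{lem}

\begin{proof}
 Each term $B^i$ is a torsion quotient of~$W$.
 Hence $\Hom(B^i,X)$ is a contramodule contained in $\Hom(W,X)$, and
$B^i\ot X$ is a torsion quotient of $W\ot X$.
\end{proof}

\begin{lem} \label{acyclicity-lemma}
\textup{(a)} One has\/ $\Ext^1(Q,M)=0$ for every $M\in\sE$. \par
\textup{(b)} For a complex $M^\bu$ in\/ $\sE$, the map\/
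$\Hom(B^\bu,M^\bu)\rarrow\Hom(L^\bu,M^\bu)$ is a quasi-isomorphism.
 If $M^\bu$ is acyclic, then so is\/ $\Hom(B^\bu,M^\bu)$. \par
\textup{(c)} For a complex $C^\bu$ in\/ $\sF$, the map
$L^\bu\ot C^\bu\rarrow B^\bu\ot C^\bu$ is a quasi-isomorphism.
 If $C^\bu$ is acyclic, then so is $B^\bu\ot C^\bu$.
\end{lem}

\begin{proof}
 Part~(a): the functor $\Ext^1(Q,{-})$ is right exact, and it vanishes
on $W$-modules by Lemma~\ref{contramodule-lemma}(a).

 Parts~(b) and~(c): by the definition of $\sE$ and $\sF$,
the sequence~\eqref{basic-sequence} stays exact after applying
$\Hom({-},M^\bu)$ or ${-}\ot C^\bu$.
 This gives the two quasi-isomorphisms.
 If $M^\bu$ is acyclic, then its modules of cocycles are quotients of
its terms, so they lie in~$\sE$.
 By part~(a), $\Hom(Q,M^\bu)$ is acyclic, and hence so is
$\Hom(L^\bu,M^\bu)$.
 If $C^\bu$ is acyclic, then so is $L^\bu\ot C^\bu$, since $Q$ is flat.
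\end{proof}

\Section{Two Mayer--Vietoris Sequences} \label{mv-secn}

 The next computation is the heart of the proof.

\begin{prop} \label{mv-prop}
\textup{(a)} For $M\in\sE$, the cone of the adjunction morphism
$B^\bu\ot\Hom(B^\bu,M)\rarrow M$ is naturally isomorphic to the short
exact sequence~\eqref{mv-torsion}. \par
\textup{(b)} For $C\in\sF$, the cone of the adjunction morphism
$C\rarrow\Hom(B^\bu,\>B^\bu\ot C)$ is naturally isomorphic to the short
exact sequence~\eqref{mv-contra}.
\end{prop}

\begin{proof}
 Part~(a): put $V=\Hom(K,M)$, so that
$\Hom(B^\bu,M)=(V\rarrow{}_rM)$.
 We have $K\ot{}_rM=0$, because $rK=K$.
 Hence the cone is
$$
 V/rV\rarrow{}_rM\oplus(K\ot V)\rarrow M,
$$
where $f\in V$ goes to $(f(1),\,1\ot f)$, and the second map is
the difference of the inclusion and the evaluation.
 Inside the $Q$-module $H=\Hom(Q,M)$ we have
$$
 V=\{f\mid f(r)=0\} \qquad\text{and}\qquad rV=\{f\mid f(1)=0\}.
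$$
 So evaluation at~$1$ identifies $H/rV$ with $h(M)$, and $V/rV$ with
${}_rM\cap h(M)$.
 In particular, $H/V$ is torsion, whence $Q\ot V=H$ and $K\ot V=H/rV$.
 Thus the evaluation map identifies $K\ot V$ with $h(M)$, and the cone
is~\eqref{mv-torsion}.
 This sequence is exact because $M={}_rM+h(M)$.

 Part~(b): we have $B^\bu\ot C=(C/rC\rarrow K\ot C)$, and
$\Hom(K,C/rC)=0$ because $rK=K$.
 Hence the cone is
$$
 C\rarrow C/rC\oplus\Hom(K,\>K\ot C)\rarrow{}_r(K\ot C),
$$
where $c\in C$ goes to $(c+rC,\;k\mapsto k\ot c)$, and the second map
is the difference of the map $c\mapsto 1\ot c$ and the evaluation
at~$1$.
 Let $\bar C=C/\Gamma(C)$ be the image of $C$ in $U=Q\ot C$.
 Then $K\ot C=U/r\bar C$, and therefore
$$
 {}_r(K\ot C)=\bar C/r\bar C=C/(rC+\Gamma(C)).
$$
 Since $rC\cap\Gamma(C)=0$, the module $r\bar C$ is isomorphic to $rC$,
which is a contramodule by Lemma~\ref{contramodule-lemma}(b).
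 It follows that $U=\Hom(Q,U)\rarrow\Hom(Q,U/r\bar C)$ is bijective.
 The homomorphism $Q\rarrow U/r\bar C$ corresponding to $u\in U$
annihilates $rR$ if and only if $ru\in r\bar C$, that is,
$u\in\bar C$.
 Thus $\Hom(K,\>K\ot C)=\bar C$, and the cone is~\eqref{mv-contra}.
 This sequence is exact because $rC\cap\Gamma(C)=0$.
\end{proof}

\begin{cor} \label{adjunction-cor}
 For any complexes $M^\bu$ in\/ $\sE$ and $C^\bu$ in\/ $\sF$,
the adjunction morphisms
$$
 B^\bu\ot\Hom(B^\bu,M^\bu)\rarrow M^\bu \qquad\text{and}\qquad
 C^\bu\rarrow\Hom(B^\bu,\>B^\bu\ot C^\bu)
$$
are $\st$-equivalences of complexes in\/ $\sT$ and\/ $\sC$,
respectively.
\end{cor}

\begin{proof}
 By Proposition~\ref{mv-prop} applied to each term, their cones are
totalizations of short exact sequences of complexes in $\sT$
and~$\sC$.
\end{proof}

\Section{The Triangulated Equivalence}

 The classes $\sE$ and $\sF$ need not be closed under extensions.
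 For $R=\Z$, \ $S=\Z\setminus\{0\}$, and $r=2$, both contain $\Z/2$
and neither contains $\Z/4$.
 The following formal lemma does not require such closure.

\begin{lem} \label{resolution-lemma}
 Let\/ $\sE$ be a full subcategory of an abelian category\/ $\sA$,
closed under finite direct sums and quotients, such that every object
of\/ $\sA$ embeds into an object of\/~$\sE$. \par
\textup{(a)} Every complex $X^\bu$ in\/ $\sA$ admits
a $\st$-equivalence to a complex in\/~$\sE$. \par
\textup{(b)} Let\/ $\st$ be an absolute symbol, and let\/ $\Phi$ be
a triangulated functor on\/ $\Hot^\st(\sE)$ annihilating
the totalizations of short exact sequences of complexes with the terms
in\/~$\sE$.
 Then\/ $\Phi$ annihilates every complex in\/ $\sE$ that belongs to\/
$\Ac^\st(\sA)$.
\end{lem}

\begin{proof}
 In this proof we omit the bullets on complexes.

 Part~(a): choose embeddings $\iota\colon X^n\rarrow E^n$ with
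$E^n\in\sE$, taking $E^n=0$ when $X^n=0$.
 Then $(\iota,\iota d)$ embeds $X$ into the complex $Y$ with the terms
$Y^n=E^n\oplus E^{n+1}$ and the differential $(a,b)\mapsto(b,0)$.
 The morphism $X\rarrow\Tot(Y\to Y/X)$ is as required.

 Part~(b): by assumption, $\Phi$ takes short exact sequences of
complexes in $\sE$ to distinguished triangles, functorially.
 Call a complex $X$ in $\sA$ \emph{good} if $\Phi(Y)\rarrow\Phi(Y/X)$
is an isomorphism, where $X\subset Y$ is an embedding into a complex
in~$\sE$.

 This does not depend on the embedding.
 Indeed, given another one $X\subset Y'$, embed $X$ diagonally into
$Y''=Y\oplus Y'$, and map the first of the exact sequences
$$
 0\to Y'\to Y''\to Y\to0, \qquad 0\to Y'\to Y''/X\to Y/X\to0
$$
to the second.
 We see that $\Phi$ inverts $Y\rarrow Y/X$ if and only if it inverts
$Y''\rarrow Y''/X$.
 The same holds with $Y'$ in place of~$Y$.

 If two of the three complexes $X_1\subset X_2$ and $X_2/X_1$ are good,
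then so is the third: choose $X_2\subset Y$ and consider the maps
$Y\rarrow Y/X_1\rarrow Y/X_2$ and their composition.
 Shifts and direct summands of good complexes are clearly good.
 The complex $\cone(\id_X)$ is good, since it embeds into
$\cone(\id_Y)$ with the contractible quotient $\cone(\id_{Y/X})$.
 So all contractible complexes, being direct summands of such cones,
are good.

 The cone of a morphism $X_1\rarrow X_2$ is an extension of $X_1[1]$
by~$X_2$.
 It follows that goodness is invariant under homotopy equivalence, and
that the good complexes form a thick subcategory of $\Hot^\st(\sA)$.
 The totalization of a short exact sequence $X_1\to X_2\to X_3$ is
an extension of the contractible complexes $\Tot(X_1\to X_1)$ and
$\Tot(X_2/X_1\to X_3)$, so it is good.
 Hence every $X\in\Ac^\st(\sA)$ is good.
 When the terms of $X$ lie in $\sE$, we can take $Y=X$ and obtain
$\Phi(X)=0$.
\end{proof}

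 By Lemma~\ref{enough-lemma}, this lemma applies to $\sE\subset\sT$,
and its dual applies to $\sF\subset\sC$.

\begin{thm} \label{explicit-theorem}
 Let $B^\bu=(R/rR\rarrow Q/rR)$.
 For each of the seven symbols\/~$\st$, the derived functors\/
$\boR\Hom(B^\bu,{-})$ and $B^\bu\ot^\boL{-}$ exist and are mutually
inverse triangulated equivalences\/ $\sD^\st(\sT)\simeq\sD^\st(\sC)$.
 On complexes in\/ $\sE$ and\/ $\sF$, respectively, they coincide with
the underived functors.
\end{thm}

\begin{proof}
 By Lemma~\ref{interchange-lemma}, we have adjoint triangulated functors
\begin{equation} \label{homotopy-adjunction}
 \Hom(B^\bu,{-})\colon\Hot^\st(\sE)\rightleftarrows\Hot^\st(\sF)
 :\!B^\bu\ot{-}.
\end{equation}
 Both preserve $\st$-acyclicity, understood in $\sT$ and~$\sC$.
 For the conventional symbols, this is
Lemma~\ref{acyclicity-lemma}(b--c).
 For the absolute ones, take a short exact sequence of complexes
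$M_1^\bu\to M_2^\bu\to M_3^\bu$ in~$\sE$.
 For every~$n$, Lemma~\ref{acyclicity-lemma}(b) shows that
$\Hom(B^\bu,{-})$ turns the acyclic complex $M_1^n\to M_2^n\to M_3^n$
into a four-term exact sequence in~$\sC$.
 So $\Hom(B^\bu,\>\Tot(M_1^\bu\to M_2^\bu\to M_3^\bu))$ is
the totalization of a four-term exact sequence of complexes in $\sC$,
and it vanishes in $\sD^\st(\sC)$.
 Now Lemma~\ref{resolution-lemma}(b) applies to the functor
$\Hom(B^\bu,{-})\colon\Hot^\st(\sE)\rarrow\sD^\st(\sC)$.
 The same argument, with Lemma~\ref{acyclicity-lemma}(c) and the dual of
Lemma~\ref{resolution-lemma}(b), treats $B^\bu\ot{-}$.

 By Lemma~\ref{resolution-lemma}(a), the fact~$(*)$, and their duals,
the quotients of the two categories in~\eqref{homotopy-adjunction} by
the $\st$-acyclic complexes are $\sD^\st(\sT)$ and $\sD^\st(\sC)$, and
the induced functors are the derived functors.
 The two adjunction morphisms become isomorphisms in the quotients by
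Corollary~\ref{adjunction-cor}.
\end{proof}

\begin{rem}
 Without the bound on $\Gamma(R)$, there is still an equivalence between
the complexes with torsion cohomology and those with contramodule
cohomology in the conventional derived category of
$R$-modules~\cite[Theorem~4.6]{PMat}.
 We have not used it, and its well-known proof is formal.
 The two subcategories are the kernels of $Q\ot{-}$ and (as
$\pd_RQ\le1$) of $\boR\Hom(Q,{-})$.
 Since $Q\ot L^\bu$ is contractible, the functors $L^\bu\ot{-}$ and
$\boR\Hom(L^\bu,{-})$ take values in these kernels and annihilate
complexes of $Q$-modules.
 The cones of $L^\bu\ot X^\bu\rarrow X^\bu$ and
$X^\bu\rarrow\boR\Hom(L^\bu,X^\bu)$ are the complexes of $Q$-modules
$Q\ot X^\bu$ and $\boR\Hom(Q,X^\bu)[1]$.
 So for $M^\bu$ and $C^\bu$ in the respective subcategories,
\begin{gather*}
 L^\bu\ot\boR\Hom(L^\bu,M^\bu)\simeq L^\bu\ot M^\bu\simeq M^\bu, \\
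 \boR\Hom(L^\bu,\>L^\bu\ot C^\bu)\simeq\boR\Hom(L^\bu,C^\bu)\simeq C^\bu.
\end{gather*}
 By Lemma~\ref{acyclicity-lemma}(c), the equivalence of
Theorem~\ref{explicit-theorem} is compatible with this one.
\end{rem}

\Section{Other Dedualizing Complexes}

 The equivalence~\eqref{main-equivalence} is now established.
 Since \cite{PMat} allows any choice of a dedualizing complex, we check
that all choices give the same derived functors.

\begin{lem} \label{zigzag-lemma}
 For any dedualizing complex $B'{}^\bu$, there are quasi-isomorphisms
$B^\bu\rarrow E^\bu\longleftarrow B'{}^\bu$ of finite complexes
in\/~$\sT$.
\end{lem}

\begin{proof}
 Lemma~\ref{resolution-lemma}(a) with $\st=\bb$ gives
a quasi-isomorphism from $B'{}^\bu$ to a finite complex $E^\bu$
in~$\sE$.
 By Lemma~\ref{acyclicity-lemma}(a), we have $\Ext^n(L^i,E^j)=0$ for
all $i$,~$j$ and all $n>0$.
 Hence the isomorphism $L^\bu\simeq E^\bu$ in $\sD(R\modl)$ is
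represented by a morphism of complexes.
 By Lemma~\ref{acyclicity-lemma}(b), this morphism factorizes through
$L^\bu\rarrow B^\bu$ up to homotopy.
\end{proof}

 Let $N^\bu$ be a finite complex in~$\sT$.
 For $C^\bu\in\Hot^\st(\sC)$ and $M^\bu\in\Hot^\st(\sT)$, put
$$
 \mathcal H_{N}(C^\bu,M^\bu)=\varinjlim
 \Hom_{\Hot^\st(\sT)}(N^\bu\ot C'{}^\bu,\>M'{}^\bu),
$$
where the filtered colimit is taken over the $\st$-equivalences
$C'{}^\bu\rarrow C^\bu$ and $M^\bu\rarrow M'{}^\bu$.
 By adjunction and the calculus of fractions, this group is equal to
both
$$
 \varinjlim_{M'}\Hom_{\sD^\st(\sC)}(C^\bu,\Hom(N^\bu,M'{}^\bu))
 \quad\text{and}\quad
 \varinjlim_{C'}\Hom_{\sD^\st(\sT)}(N^\bu\ot C'{}^\bu,\>M^\bu).
$$
 So, by Deligne's definition, $\boR\Hom(N^\bu,M^\bu)$ is the object
representing $\mathcal H_N({-},M^\bu)$, and $N^\bu\ot^\boL C^\bu$ is
the object corepresenting $\mathcal H_N(C^\bu,{-})$.

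\begin{lem} \label{invariance-lemma}
 A quasi-isomorphism of finite complexes in\/ $\sT$ induces
an isomorphism of the bifunctors~$\mathcal H$.
\end{lem}

\begin{proof}
 The functor $N^\bu\mapsto\mathcal H_N(C^\bu,M^\bu)$ on $\Hot^\bb(\sT)$
is cohomological, and finite acyclic complexes are obtained from short
exact sequences by shifts and cones.
 So it suffices to show that $\mathcal H_N=0$ when $N^\bu$ is a short
exact sequence $N^0\to N^1\to N^2$.
 Define an additive functor $e\colon\sT\rarrow\sC$ by the exact sequence
$$
 0\rarrow\Hom(N^2,X)\rarrow\Hom(N^1,X)\rarrow\Hom(N^0,X)\rarrow e(X)
 \rarrow0.
$$
 Then $\Hom(N^\bu,M^\bu)\rarrow e(M^\bu)$ is a natural
$\st$-equivalence.

 The functor~$e$ vanishes on the modules $\Gamma(J)$, where $J$ is
an injective $R$-module, and every torsion module embeds into one of
these.
 Using such embeddings in the proof of Lemma~\ref{resolution-lemma}(a),
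we obtain for any complex $M^\bu$ in $\sT$ a $\st$-equivalence
$M^\bu\rarrow M'{}^\bu$ whose components factorize through modules
annihilated by~$e$.
 The induced morphism $e(M^\bu)\rarrow e(M'{}^\bu)$ is zero.
 Thus every element of the colimit over $M'{}^\bu$ is annihilated by
a transition map, and $\mathcal H_N=0$.
\end{proof}

 We arrive at~\cite[Theorem~7.6]{PMat} in its full generality.

\begin{thm} \label{main-theorem}
 Let $R$ be a commutative ring and $S\subset R$ be a multiplicative
subset such that\/ $\pd_RS^{-1}R\le1$ and $R$ has bounded $S$-torsion.
 Let $B'{}^\bu$ be any dedualizing complex.
 Then, for\/ $\st=\bb$, $+$, $-$, $\varnothing$, $\abs+$, $\abs-$,
and\/ $\abs$, the derived functors\/ $\boR\Hom_R(B'{}^\bu,{-})$ and
$B'{}^\bu\ot_R^\boL{-}$ exist and are mutually inverse triangulated
equivalences
$$
 \sD^\st(R\modl_{S\tors})\simeq\sD^\st(R\modl_{S\ctra}).
$$
\end{thm}

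\begin{proof}
 Lemmas~\ref{zigzag-lemma} and~\ref{invariance-lemma} give
an isomorphism $\mathcal H_{B'}\simeq\mathcal H_B$ commuting with
the shifts.
 Hence the derived functors for $B'{}^\bu$ exist and are isomorphic to
those of Theorem~\ref{explicit-theorem}.
\end{proof}

\begin{rem}
 These are also the functors constructed in~\cite{PMat} by the recipe
of~\cite[Appendix~B]{Pmgm}.
 There one resolves $M^\bu$ by complexes $J^{0,\bu}$,
$J^{1,\bu}$,~\dots\ of injective objects of $\sT$, truncates each
complex $\Hom(B'{}^\bu,J^{\bu,n})$ canonically at a fixed large degree,
and totalizes.
 We may assume that $M^\bu$ has its terms in~$\sE$.
 Injective objects of $\sT$ lie in $\sE$ by
Lemma~\ref{enough-lemma}(a), so Lemmas~\ref{acyclicity-lemma}(b)
and~\ref{zigzag-lemma} provide quasi-isomorphisms
$$
 \Hom(B^\bu,M^n)\to\Hom(B^\bu,J^{\bu,n})\leftarrow
 \Hom(E^\bu,J^{\bu,n})\to\Hom(B'{}^\bu,J^{\bu,n}).
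$$
 After truncation these complexes are bounded uniformly in~$n$, so
the totalizations are connected by $\st$-equivalences.
 Thus the two right derived functors agree.
 The left derived functors are their left adjoints, so they agree too.
\end{rem}

\bigskip

\end{document}
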